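# A short proof of Carpentier's theorem on honest and adaptive confidence sets in $L_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carpentier (2013) determined when honest and adaptive confidence sets over Besov balls exist in $L_p$, $2\le p<\infty$, and gave bounds for the associated testing problem. We give a short, elementary proof. All the upper bounds follow from one random set, which is small whenever it contains a smooth function. No estimator of the function is constructed. The only probabilistic tools in the upper bounds are Gaussian integration by parts and the inequalities of Markov, Chebyshev and Jensen.

## 1. The theorem

We use the setting of [3]. We observe
$$dY(x)=f(x)\,dx+n^{-1/2}\,dW(x),\qquad x\in[0,1],$$
where $W$ is a Brownian motion and $n\ge1$. Fix
$$2\le p<\infty,\qquad \tfrac12\le t<s,\qquad B>0,\qquad 0<\alpha<1.$$

Let $\{\psi_{lk}:l\ge0,\ k\in Z_l\}$ be a Cohen–Daubechies–Vial orthonormal wavelet basis [5], with the scaling functions placed at level $0$. Define the seminorms
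$$N_l(f)=2^{l(1/2-1/p)}\Big(\sum_{k\in Z_l}|\langle f,\psi_{lk}\rangle|^p\Big)^{1/p}.$$
The Besov balls and the separated alternatives are
$$\Sigma(r)=\{f\in L_p:\ N_l(f)\le B2^{-lr}\text{ for all }l\ge0\},$$
$$\tilde\Sigma(\rho)=\Big\{f\in\Sigma(t):\ \inf_{g\in\Sigma(s)}\|f-g\|_p\ge\rho\Big\}.$$
Given a separation $\rho_n$, the *risk* of a test $\Psi$ is
$$\sup_{f\in\Sigma(s)}E_f\Psi+\sup_{f\in\tilde\Sigma(\rho_n)}E_f(1-\Psi).$$

Let $|C_n|$ denote the infimum of the radii of the $L_p$-balls containing a set $C_n$. Random sets $C_n$ are *honest and adaptive* for a model $\mathcal P_n\subset\Sigma(t)$ and a set $I\subset[t,s]$ if there is a constant $L$ such that, for all $n$ and all $r\in I$,
$$\inf_{f\in\mathcal P_n}P_f(f\in C_n)\ge1-\alpha,\qquad \sup_{f\in\mathcal P_n\cap\Sigma(r)}P_f\big(|C_n|\ge Ln^{-r/(2r+1)}\big)\le\alpha.$$

Write
$$\varepsilon_r=n^{-r/(2r+1)},\qquad \delta=n^{-t/(2t+1-1/p)}.$$
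If $s(1-1/p)\le t$, then $\delta\le\varepsilon_s$. Otherwise $\varepsilon_s\le\delta$ and $\varepsilon_s=o(\delta)$.

**Theorem (Carpentier).** *There are positive constants $C=C(p,\alpha)$ and $\upsilon=\upsilon(p,B,\alpha)$ with the following properties.*

1. *If $\rho_n\ge C(B+1)\max(\varepsilon_s,\delta)$, then for every $n$ some test has risk at most $\alpha$.*
2. *If $s(1-1/p)\le t$, honest and adaptive sets exist for $\mathcal P_n=\Sigma(t)$ and $I=[t,s]$.*
3. *If $s(1-1/p)>t$ and $\rho_n\ge C(B+1)\delta$, they exist for $\mathcal P_n=\Sigma(s)\cup\tilde\Sigma(\rho_n)$ and $I=\{t,s\}$.*
4. *If $\rho_n\le\upsilon\delta$, then for all large $n$ no test has risk at most $\alpha$. This holds for every $n$ if $\upsilon$ may also depend on $s$ and $t$.*
5. *If $s(1-1/p)>t$, $\rho_n\le\upsilon\delta$ and $\alpha<1/2$, no honest and adaptive sets exist for $\mathcal P_n=\Sigma(s)\cup\tilde\Sigma(\rho_n)$ and $I=\{t,s\}$.*

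This comprises Theorems 3.4, 3.5 and 3.6 of [3] (arXiv numbering), together with the extension of Theorem 3.5 from $\{t,s\}$ to $[t,s]$ in its supplement.

The lower bounds in [3] leave the ranges of $n$ and $\alpha$ implicit. Their proofs take $n$ large, and the proof of part 5 needs $\alpha<1/3$. Some restrictions are necessary. For fixed $\rho>0$, the set $\tilde\Sigma(\rho)$ is empty once $s$ is close enough to $t$. For $\alpha\ge1/2$, a fair coin toss between $\{0\}$ and $\Sigma(t)$ is an honest and adaptive randomised set.

## 2. Previous work and what is new

For $p=2$, adaptive confidence balls were constructed by Cai and Low [2] and by Robins and van der Vaart [13], among others. The theory with separation is due to Hoffmann and Nickl [8] for $p=\infty$ and to Bull and Nickl [1] for $p=2$; see also [4] and [7, Chapter 8]. The rate $\delta$ is Ingster's rate for detecting a signal in $L_p$ [9]. Recent related work treats the testing of $\ell_p$-balls [10] and $L_2$ confidence sets under privacy constraints [11].

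For $2<p<\infty$, the only proof of the theorem that I know is the original one. The main obstacle is that $L_p$-norms cannot be estimated at rate $\delta$ unless $p$ is an even integer [12]. The upper bounds in [3] take four steps.

- Estimators of $|\theta|^p$ are defined recursively. They are analysed by two inductions, a Taylor expansion and a case split on the parity of $p$.
- They are combined with an infimum statistic and level-dependent thresholds to form a test. This uses the inequalities of Rosenthal and Borell.
- A Lepski-type estimator is analysed on neighbourhoods of Besov balls, to serve as the centre of the confidence set.
- For $I=[t,s]$, a continuum of tests is shown to be monotone and is used to estimate the smoothness.

What is new here is the proof, which rests on two changes.

**A closed formula replaces the first step.** Applying the operator $x-\frac{d}{dx}$ repeatedly to a smooth weight gives a statistic whose mean is known exactly, for every real $p\ge2$ (Lemma 1).

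**One set replaces the other three steps.** We keep all functions in $\Sigma(t)$ that satisfy two inequalities involving the data. A deterministic argument shows that this set is small whenever it contains a smooth function (Proposition 2). The set does not depend on $s$, and the test only asks whether it meets $\Sigma(s)$.

The lower bounds use Ingster's second-moment method, as in [3]. A prior with one spike per block removes the truncation step needed there, and a disjointness argument covers all $\alpha<1/2$.

Several ideas are borrowed. From [3] come the level-by-level approach, the two cut-off levels, and the insight that a mean comparable to $|\theta|^p+|\theta|^q$, with $q$ even, is good enough. The last section of [3] also suggests, without proof, a product estimator built from independent subsamples, whose mean has a product form like ours. The integration by parts is Stein's identity [14]. For even $p$ our statistic reduces to the classical Hermite estimator. Confidence regions defined by constraints on residuals appear in [6], for example, and the passage from confidence sets to tests is classical (see [13]).

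## 3. Notation and wavelet facts

All constants may depend on the basis. The notation $a\lesssim b$ means $a\le cb$, where $c$ otherwise depends only on $p$.

We use only the following standard properties of the basis [5, 7]. For some constant $A$ and all $l,k,x$,
$$|Z_l|\le A2^l,\qquad \|\psi_{lk}\|_1\le A2^{-l/2},\qquad \sum_k|\psi_{lk}(x)|\le A2^{l/2},$$
and $|Z_l|\ge2^l/A$ for all large $l$. They imply the familiar inequalities
$$A^{-1}\sup_lN_l(f)\le\|f\|_p\le A\sum_lN_l(f).\tag{1}$$
Indeed, put $a_k=\langle f,\psi_{lk}\rangle$ and $f_l=\sum_ka_k\psi_{lk}$. Hölder's inequality gives
$$|a_k|^p\le(A2^{-l/2})^{p-1}\int|f|^p|\psi_{lk}|,\qquad |f_l|^p\le(A2^{l/2})^{p-1}\sum_k|a_k|^p|\psi_{lk}|.$$
Summing the first bound over $k$ gives $N_l(f)\le A\|f\|_p$. Integrating the second gives $\|f_l\|_p\le AN_l(f)$. Since $f=\sum_lf_l$, (1) follows.

Set
$$X_{lk}=\sqrt n\int\psi_{lk}\,dY,\qquad \theta_{lk}(f)=\sqrt n\,\langle f,\psi_{lk}\rangle,\qquad \sigma_l=(2^l/n)^{1/2}.$$
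Under $P_f$ the $X_{lk}$ are independent $\mathcal N(\theta_{lk}(f),1)$ variables, and
$$N_l(f)=\sigma_l\Big(2^{-l}\sum_k|\theta_{lk}(f)|^p\Big)^{1/p}.\tag{2}$$

Finally, let $q$ be the largest even integer not exceeding $p$. Since $p<q+2\le2q$, we have
$$\tfrac12<q/p\le1.$$

## 4. An estimable substitute for $N_l$

**Lemma 1.** *For each $l$ there are a functional $R_l$ and a statistic $\hat R_l$ such that, for all $f\in L_p$,*
$$N_l(f)\le R_l(f)\lesssim N_l(f)+\sigma_l\big(N_l(f)/\sigma_l\big)^{q/p},\tag{3}$$
$$E_f|\hat R_l-R_l(f)|\lesssim\sigma_l\,2^{-l/(2p)}.\tag{4}$$

*Proof.* Define
$$w(x)=2(1+x^2)^{(p-q)/2},\qquad F=\Big(x-\frac d{dx}\Big)^qw.$$
Give $x^a(1+x^2)^{b/2}$, for an integer $a\ge0$ and a real $b$, the degree $a+b$. Multiplication by $x$ raises the degree by one, and differentiation lowers it by one. Hence $F$ is a linear combination of such terms of degree at most $p$, and
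$$|F'(x)|\lesssim(1+|x|)^{p-1}.$$

Let $X=\theta+G$ with $G$ standard normal. If $v$ and $v'$ have polynomial growth, integration by parts gives $E[Xv(X)-v'(X)]=\theta\,Ev(X)$. Applying this $q$ times, we get
$$EF(X)=\theta^q\,Ew(X).$$
Now $q$ is even, $|X|\ge|\theta|$ with probability at least $1/2$, and $Ew(X)\lesssim1+|\theta|^{p-q}$. Therefore
$$|\theta|^p\le EF(X)\lesssim|\theta|^p+|\theta|^q.\tag{5}$$
By the mean value theorem,
$$\operatorname{Var}F(X)\le E\big(F(X)-F(\theta)\big)^2\lesssim E\big[G^2(1+|\theta|+|G|)^{2p-2}\big]\lesssim1+|\theta|^{2p-2}.\tag{6}$$

Put $T=\sum_kF(X_{lk})$, $T_+=\max(T,0)$ and $M=E_fT\ge0$. In imitation of (2), define
$$\hat R_l=\sigma_l(2^{-l}T_+)^{1/p},\qquad R_l(f)=\sigma_l(2^{-l}M)^{1/p}.$$

To prove (3), let $u=N_l(f)/\sigma_l$. By (2) and Hölder's inequality, $2^{-l}\sum_k|\theta_{lk}(f)|^q\lesssim u^q$. Summing (5) over $k$ thus gives $u^p\le2^{-l}M\lesssim u^p+u^q$. Taking $p$-th roots proves (3).

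To prove (4), note that $2p-2\ge p$, so (5) gives
$$\sum_k|\theta_{lk}(f)|^{2p-2}\le\Big(\sum_k|\theta_{lk}(f)|^p\Big)^{2-2/p}\le M^{2-2/p}.$$
By (6) and independence,
$$E_f|T-M|\le(\operatorname{Var}_fT)^{1/2}\lesssim2^{l/2}+M^{1-1/p}.$$
If $M\le2^{l/2}$, use $|T_+^{1/p}-M^{1/p}|\le|T-M|^{1/p}$ and Jensen's inequality. If $M>2^{l/2}$, use $|T_+^{1/p}-M^{1/p}|\le|T-M|/M^{1-1/p}$. In both cases
$$E_f|T_+^{1/p}-M^{1/p}|\lesssim2^{l/(2p)}.$$
Multiplying by $\sigma_l2^{-l/p}$ proves (4). ∎

## 5. The upper bounds

Let $D=n^{1/(2t+1-1/p)}$, so that
$$\delta=D^{-t}=(D/n)^{1/2}D^{-1/(2p)}.\tag{7}$$
For a constant $K\ge1$, let $\mathcal S$ be the set of all $h\in\Sigma(t)$ such that
$$\sum_k|X_{lk}-\theta_{lk}(h)|^p\le K2^l\quad\text{whenever }2^l\le D,\tag{S1}$$
$$\sum_{2^l\le D}|\hat R_l-R_l(h)|\le K\delta.\tag{S2}$$

**Proposition 2.** *There are constants $K$ and $L_0$, depending only on $p$ and $\alpha$, such that the following hold.*

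(a) *$P_f(f\in\mathcal S)\ge1-\alpha/2$ for every $f\in\Sigma(t)$.*

(b) *For every value of the data, every $r\ge t$ and every $g\in\mathcal S\cap\Sigma(r)$,*
$$\|g-h\|_p\le L_0(B+1)\,\varepsilon_r\quad\text{for all }h\in\mathcal S\cap\Sigma(r),\tag{8}$$
$$\|g-h\|_p\le L_0(B+1)\max(\varepsilon_r,\delta)\quad\text{for all }h\in\mathcal S.\tag{9}$$

*Proof.* (a) Take $h=f$. The sum in (S1) has mean and variance $\lesssim2^l$. For large $K$, Chebyshev's inequality shows that it exceeds $K2^l$ with probability $\lesssim K^{-2}2^{-l}$.

By (4) and (7), the sum in (S2) has mean
$$\lesssim n^{-1/2}\sum_{2^l\le D}2^{l(1/2-1/(2p))}\lesssim\delta.$$
Markov's inequality and a union bound give $P_f(f\notin\mathcal S)\lesssim1/K$. Choose $K$ so that this probability is at most $\alpha/2$.

(b) In this part, implied constants may depend on $K$. Let $d=n^{1/(2r+1)}$. Then $d\le D$ and $\varepsilon_r=d^{-r}=(d/n)^{1/2}$. Summing geometric series, and using $r\ge1/2$, we have
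$$\sum_{2^l\le d}\sigma_l\lesssim\varepsilon_r,\qquad\sum_{2^l>d}2^{-lr}\lesssim\varepsilon_r.$$

For $2^l\le d$, apply (S1) to $g$ and to $h$. By (2) and the triangle inequality, $N_l(g-h)\le2K^{1/p}\sigma_l$. For $2^l>d$, use $N_l(g-h)\le B2^{-lr}+N_l(h)$. Then (1) gives
$$\|g-h\|_p\lesssim(B+1)\varepsilon_r+\sum_{2^l>d}N_l(h).\tag{10}$$
If $h\in\Sigma(r)$, the last sum is $\lesssim B\varepsilon_r$. This proves (8).

For general $h\in\mathcal S$, the levels with $2^l>D$ contribute $\lesssim BD^{-t}=B\delta$ to (10), because $h\in\Sigma(t)$. For the remaining levels, use (3) and then apply (S2) to $h$ and to $g$:
$$\sum_{d<2^l\le D}N_l(h)\le\sum_{d<2^l\le D}R_l(h)\le2K\delta+\sum_{2^l>d}R_l(g).$$
For $2^l>d$ we have
$$N_l(g)/\sigma_l\le B(d/2^l)^{r+1/2}\le B\,d/2^l,\qquad \sigma_l=\varepsilon_r(d/2^l)^{-1/2}.$$
Hence, by (3) and because $q/p>1/2$,
$$\sum_{2^l>d}R_l(g)\lesssim(B+1)\,\varepsilon_r\sum_{2^l>d}(d/2^l)^{q/p-1/2}\lesssim(B+1)\,\varepsilon_r.\tag{11}$$
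Substituting these bounds in (10) proves (9). ∎

**Proof of parts 1–3 of the theorem.** Take $C=2L_0$ and $L=2L_0(B+1)$. Let $f$ be the true function. We argue on the event $\{f\in\mathcal S\}$, which has probability at least $1-\alpha/2$.

*Part 1.* Let
$$\Psi=\mathbf 1\{\mathcal S\cap\Sigma(s)=\emptyset\}.$$
If $f\in\Sigma(s)$, then $\Psi=0$. If $f\in\tilde\Sigma(\rho_n)$, then $\Psi=1$, since by (9) any $g\in\mathcal S\cap\Sigma(s)$ would lie within $\rho_n/2$ of $f$. So the risk is at most $\alpha$.

*Part 2.* Take $C_n=\mathcal S$, so that $f\in C_n$. Suppose $f\in\Sigma(r)$ with $t\le r\le s$. Then $\delta\le\varepsilon_s\le\varepsilon_r$, and (9) with $g=f$ gives $|C_n|<L\varepsilon_r$.

*Part 3.* Take $C_n=\mathcal S\cap\Sigma(s)$ if this set is nonempty, and $C_n=\mathcal S$ otherwise. Let $f\in\mathcal P_n$. Since $\varepsilon_s\le\delta$, the argument for part 1 shows that the first case occurs exactly when $f\in\Sigma(s)$. Thus $f\in C_n$. Moreover, if $f\in\Sigma(r)$ with $r\in\{t,s\}$, then $C_n\subset\mathcal S\cap\Sigma(r)$. So (8) with $g=f$ gives $|C_n|<L\varepsilon_r$. ∎

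*Measurability.* By (1), $\Sigma(t)$ and $\Sigma(s)$ are compact in $L_p$. Conditions (S1) and (S2) are closed conditions on $h$ and finitely many $X_{lk}$. So the event that $\mathcal S$ meets a given closed set is closed in these coordinates, and the radii $|\mathcal S|$ and $|\mathcal S\cap\Sigma(s)|$ are upper semicontinuous. All the events above are therefore measurable.

## 6. The lower bounds

Let $n$ be large. Choose $j$ with $D/2<2^j\le D$, and put $m=\lfloor|Z_j|^{1/2}\rfloor$. Fix $m$ disjoint blocks in $Z_j$, each of size $m$. For $b>0$, let $\mathcal H_b$ be the finite set of functions
$$f=b\,n^{-1/2}\sum_{i=1}^m\psi_{jk_i},\qquad k_i\text{ in the $i$-th block}.$$
Let $Q_b$ be the average of $P_f$ over $f\in\mathcal H_b$.

**The alternatives are separated from $\Sigma(s)$.** Every $f\in\mathcal H_b$ satisfies $N_j(f)=b\tau$, where $\tau=\sigma_j(2^{-j}m)^{1/p}$. Since $2^j$ is comparable to $D$ and $m$ to $D^{1/2}$, (7) gives
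$$c_1\delta\le\tau\le c_2\delta,$$
where $c_1,c_2>0$ depend only on $p$.

If $b\le B/c_2$, then $N_j(f)\le BD^{-t}\le B2^{-jt}$, so $f\in\Sigma(t)$. For $g\in\Sigma(s)$, (1) gives
$$A\|f-g\|_p\ge N_j(f)-N_j(g)\ge c_1b\delta-B2^{-js}.$$
Since $s>t$, we have $2^{-js}=o(\delta)$. Thus, for each fixed $b\le B/c_2$ and all large $n$,
$$\mathcal H_b\subset\tilde\Sigma\big(c_1b\delta/(2A)\big).\tag{12}$$

**The mixture $Q_b$ is close to $P_0$.** Draw $f$ and $f'$ independently and uniformly from $\mathcal H_b$. The number of blocks in which they choose the same index is binomial with parameters $m$ and $1/m$. The Gaussian likelihood ratio formula therefore gives
$$E_0\Big(\frac{dQ_b}{dP_0}\Big)^2=E\,e^{n\langle f,f'\rangle}=\Big(1+\frac{e^{b^2}-1}m\Big)^m\le\exp\big(e^{b^2}-1\big).\tag{13}$$
By Cauchy–Schwarz, every event $V$ satisfies $|Q_b(V)-P_0(V)|^2\le\exp(e^{b^2}-1)-1$. So for each $\eta>0$ there is $b_0=b_0(p,B,\eta)\in(0,B/c_2]$ such that
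$$|Q_b(V)-P_0(V)|\le\eta\quad\text{for all $b\le b_0$ and all events $V$}.\tag{14}$$

**Proof of part 4.** Take $\eta=(1-\alpha)/2$ and $\upsilon=c_1b_0/(2A)$. We have $0\in\Sigma(s)$, and $\mathcal H_{b_0}\subset\tilde\Sigma(\rho_n)$ by (12). By (14), every test has risk at least
$$P_0(\Psi=1)+Q_{b_0}(\Psi=0)\ge1-\eta>\alpha.$$

This proves the claim for all $n$ at least some $n_0=n_0(p,B,\alpha,s,t)$. For $n<n_0$, use the alternatives constructed for $n_0$. Then (13) holds with the smaller number $b^2n/n_0$ in place of $b^2$, so (14) persists. Multiplying $\upsilon$ by $n_0^{-t/(2t+1-1/p)}$ therefore covers every $n\ge1$. ∎

**Proof of part 5.** Take $\eta=1/2-\alpha$ and an integer $J>1/\eta$. Put
$$b_i=ib_0/J\quad(1\le i\le J),\qquad\upsilon=c_1b_0/(2AJ).$$
For large $n$, (12) shows that every $\mathcal H_{b_i}$ lies in $\mathcal P_n$. By (1), functions belonging to two different sets $\mathcal H_{b_i}$ are at distance at least $b_0\tau/(AJ)\ge2\upsilon\delta$.

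Suppose that $C_n$ is honest and adaptive, and consider the events
$$V_i=\{C_n\cap\mathcal H_{b_i}\ne\emptyset\}\cap\{|C_n|<L\varepsilon_s\}.$$
Since $\varepsilon_s=o(\delta)$, they are disjoint for large $n$.

By honesty, $C_n$ meets $\mathcal H_{b_i}$ with $Q_{b_i}$-probability at least $1-\alpha$. By (14), it does so with $P_0$-probability at least $1-\alpha-\eta$. Adaptivity at $0\in\Sigma(s)$ then gives
$$P_0(V_i)\ge1-2\alpha-\eta=\eta.$$
Summing over $i$ yields $1\ge J\eta>1$, a contradiction. ∎

When both parts apply, take the smaller of the two values of $\upsilon$. This completes the proof of the theorem.

## 7. A remark on rougher functions

The assumption $t\ge1/2$ was used only to control the geometric series in Proposition 2(b). If constants may depend on $r$ and $t$, then (8) holds for all $r\ge t>0$. If we also keep the exponent $r+1/2$ in the bound on $N_l(g)/\sigma_l$, the exponent in (11) becomes $(r+\frac12)q/p-\frac12$. Hence (9) holds whenever $r>(p-q)/(2q)$, a condition that also appears in the analysis of the test in [3].

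The theorem therefore holds for all $0<t<s$ with $s>(p-q)/(2q)$, provided that $I=\{t,s\}$ in part 2 and that $C$ may depend on $s$ and $t$. For even $p$, this covers all $0<t<s$.
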